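# A short proof of the orbit closure and equidistribution theorems of Eskin, Mirzakhani and Mohammadi

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eskin, Mirzakhani and Mohammadi deduced the classification of $SL(2,\mathbb R)$-orbit closures of translation surfaces from the Eskin–Mirzakhani measure classification. Most of their paper constructs a Margulis function for each affine invariant submanifold $M$. We show that $V^{1/2}\min(1,\operatorname{dist}(\cdot,M))^{-\delta}$ is such a function, where $V$ is the Eskin–Masur height and the distance is that of Avila, Gouëzel and Yoccoz. The argument needs no Hodge theory and no large deviation estimates. It gives short proofs of the orbit closure, equidistribution and countability theorems in full generality.

## 1. Introduction

Let $X$ be the unit-area locus of a stratum of translation surfaces, and let $G=SL(2,\mathbb R)$. Put
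$$a_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\quad u_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\quad r_\theta=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix},\quad P=\{a_tu_s\}.$$
We write $\|g\|$ for the operator norm, $\mathbb E_\theta$ for the average over $\theta\in[0,2\pi]$, and
$$A_tf(x)=\mathbb E_\theta\, f(a_tr_\theta x).$$

An ergodic $G$-invariant probability measure on $X$ is *affine* if the cone over its support $M$ is a properly immersed submanifold whose sheets, in period coordinates, are complex linear subspaces defined over $\mathbb R$, and the measure is induced by Lebesgue measure on these sheets [EMM, Definition 1.1]. We call $M$ an *affine manifold*. It determines the measure, which we denote by $\nu_M$.

An *averaging family* is one of the following families $(\mu_T)$ of probability measures on $G$.

- **(S)** The law of $a_tr_\theta$, with $(t,\theta)$ uniform in $[0,T]\times I$, for a fixed interval $I\subset[0,2\pi]$.
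- **(H)** The law of $a_tu_s$, with $(t,s)$ uniform in $[0,T]\times[0,r]$, for a fixed $r>0$.
- **(R)** $\frac1T\sum_{k=1}^T\sigma^{*k}$ for $T\in\mathbb N$, where $\sigma$ is a compactly supported, absolutely continuous, $SO(2)$-bi-invariant probability measure.

**Theorem A** (Eskin–Mirzakhani–Mohammadi).

1. *For every $x\in X$, the set $\overline{Px}=\overline{Gx}$ is an affine manifold.*
2. *For every $x\in X$ and every averaging family, $\mu_T*\delta_x\to\nu_{\overline{Gx}}$.*
3. *The set of affine measures is weak-$*$ compact. If $\nu_{N_j}\to\nu_M$, then $M$ is the smallest closed set containing all but finitely many $N_j$.*
4. *Every closed $P$-invariant set is a finite union of affine manifolds.*
5. *Let $M$ be an affine manifold, $\varphi\in C_c(X)$ and $\varepsilon>0$. There are affine manifolds $N_1,\dots,N_k\subsetneq M$ such that, for every averaging family, every compact $F\subset M\setminus\bigcup N_i$ and all sufficiently large $T$,*
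$$|(\mu_T*\delta_x)(\varphi)-\nu_M(\varphi)|<\varepsilon\qquad\text{for all }x\in F.$$
6. *There are only countably many affine manifolds.*

This comprises statements 2.1–2.11 and Proposition 2.16 of [EMM]. As in the proofs there, the threshold for $T$ in (5) depends on the family, and so on $I$ or $r$. The billiard application [EMM, Theorem 2.12] is obtained there by inserting (2) into the Eskin–Masur counting argument, and that step is unchanged.

### Previous work

McMullen [Mc] classified orbit closures in genus two. The general case is due to [EMM], and I know of no other complete proof. Wright [W] gave a second proof of (6), using fields of definition.

Following Eskin, Margulis and Mozes [EMaMo], the proof in [EMM] rests on a function of the following kind.

**Definition.** Let $M\subset X$ be closed and $G$-invariant. A continuous $SO(2)$-invariant function $f:X\to[1,\infty]$ is a *Margulis function for $M$* if:

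- **(M1)** $f^{-1}(\infty)=M$, and $\{f\le R\}$ is compact for every $R<\infty$;
- **(M2)** there are $C,m>0$ with $f(gx)\le C\|g\|^mf(x)$ for all $g$ and $x$;
- **(M3)** for every $c>0$ there are $\tau,b>0$ with $A_\tau f\le cf+b$.

The main technical result of [EMM], Proposition 2.13, produces such a function, though not a continuous one. Its proof occupies §§4–10 of that paper. It uses:

- Forni's estimates for the Hodge norm;
- a modified Hodge norm, controlled by analysing degenerating Riemann surfaces;
- the Avila–Eskin–Möller symplecticity theorem;
- Athreya's large deviation estimates;
- a gauge that weights absolute and relative periods differently;
- a sum over the sheets of $M$ within a variable radius.

Countability is then proved by tracking how the constants depend on $M$.

### What is new

Let $D_M(x)$ be the minimum of $1$ and the Avila–Gouëzel–Yoccoz (AGY) distance from $x$ to the cone over $M$. The definitions are recalled in §§3–4.

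**Theorem B.** *Let $V$ be a Margulis function for the empty set. There is $\delta>0$ such that, for every affine manifold $M$,*
$$f_M=V^{1/2}D_M^{-\delta}$$
*is a Margulis function for $M$.*

Together with Lemma 1 below, this gives all of [EMM, Proposition 2.13], with an explicit continuous function. The proof uses none of the six ingredients just listed.

The idea is that the AGY norm of a real cohomology class never decreases under $a_t$, even in the cusp and even for relative classes. Transversally to $M$, it tends to infinity whenever the vertical flow is ergodic. No rate is needed, because monotonicity lets Dini's theorem supply uniformity.

The deduction of Theorem A follows the plan of [EMM, §3], with shortcuts. In particular, countability follows from second countability of $X$. We therefore neither need nor prove the information on constants in [EMM, Remark 2.15].

### Results used

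**(I)** (Eskin–Mirzakhani [EM, Theorem 1.4].) *Every ergodic $P$-invariant probability measure on $X$ is $G$-invariant and affine.*

**(II)** (Eskin–Masur [EMa], Athreya [A, §2.3].) *There is a Margulis function $V$ for the empty set.* Property (M2) follows by iterating what [A] calls logsmoothness.

**(III)** (Kerckhoff–Masur–Smillie [KMS].) *On every translation surface, the straight-line flow in almost every direction is ergodic for area.*

Results (I) and (II) are also inputs to [EMM], and (I) is not used for Theorem B. We also use the elementary fact that the AGY norm varies continuously.

For family (R) only, we use, as [EMM] does, two theorems of Furstenberg [F]; see also [NZ, Theorem 1.4]. First, $\|g\|\to\infty$ in probability under $\sigma^{*k}$. Second, every $\sigma$-stationary probability measure is an average of $G$-translates of a $P$-invariant probability measure.

Several ideas below have precedents. Multiplying a negative power of a distance by $V^{1/2}$ comes from [EMM]. Bénard and de Saxcé [BS] combine a drift function for the cusp with a local one in homogeneous spaces. The monotonicity of the AGY norm is in [AG, Lemma 5.2]. Transverse measures of bounded density, which underlie Lemma 2, are studied in [CSW]. Lipschitz extension of periods to the universal cover is also used in [ER].

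## 2. From one time to all times

The following lemma is standard; it goes back to [EMaMo].

**Lemma 1.** *If $f$ is a Margulis function, there are $B>0$ and $\kappa\in(0,1]$ such that*
$$A_tf\le B(e^{-\kappa t}f+1)\qquad\text{for all }t\ge0. \tag{1}$$

*Proof.* Fix $x$ with $f(x)<\infty$, and put $\Phi(t)=A_tf(x)$. By (M2), $\Phi(t')\le Ce^{m|t'-t|}\Phi(t)$. The Cartan decomposition gives
$$\mathbb E_\theta\, f(gr_\theta x)=\Phi(\log\|g\|). \tag{2}$$
For $s,\tau\ge0$, the top left entry of $a_\tau r_\phi a_s$ is $e^{s+\tau}\cos\phi$. Hence $e^{s+\tau}|\cos\phi|\le\|a_\tau r_\phi a_s\|\le e^{s+\tau}$, and
$$A_s(A_\tau f)(x)=\mathbb E_\phi\,\Phi(\log\|a_\tau r_\phi a_s\|)\ge\beta\,\Phi(s+\tau),\qquad \beta:=C^{-1}\mathbb E_\phi|\cos\phi|^m.$$
Choose $\tau,b$ by (M3) with $c=\beta/2$. Then $\Phi(s+\tau)\le\frac12\Phi(s)+b/\beta$ for all $s\geq0$. Iterating gives
$$\Phi(t)\le2^{-\lfloor t/\tau\rfloor}Ce^{m\tau}f(x)+2b/\beta.\qquad\blacksquare$$

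In particular:
$$\text{every $G$-orbit on which $f$ is finite meets the compact set }\{f\le2B\}. \tag{3}$$

## 3. Expansion in the AGY norm

Let $S$ be the underlying closed surface and $\Sigma$ its set of singular points. In genus one we mark a point. Let $\mathcal T$ be the manifold of marked translation surfaces, of any area, in the given stratum. The mapping class group $\Gamma$ acts on $\mathcal T$ properly discontinuously and commutes with $G$, and $X$ is the unit-area part of $\mathcal T/\Gamma$. Nothing below changes if $\Gamma$ is replaced by a finite-index subgroup; see [SY] for the orbifold conventions.

Put $H=H^1(S,\Sigma;\mathbb R)$. The period map $x\mapsto\omega_x\in H_{\mathbb C}$ is a local diffeomorphism on $\mathcal T$. It is $G$-equivariant, where $G$ acts on the coefficients $\mathbb C=\mathbb R^2$.

For $x\in\mathcal T$ and $v\in H_{\mathbb C}$ put
$$\|v\|_x=\sup_\gamma\frac{|v(\gamma)|}{\operatorname{length}_x(\gamma)},$$
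where $\gamma$ runs over nonconstant polygonal paths with endpoints in $\Sigma$. Such a path can be tightened to a chain of saddle connections, so the supremum is unchanged if we restrict to saddle connections. This is therefore the AGY norm. It is finite and depends continuously on $x$ [AGY, §2.2.2]. Directly from the definition,
$$\|\operatorname{Re}v\|_x\le\|v\|_x,\qquad \|v\|_{r_\theta x}=\|v\|_x,\qquad \|gv\|_{gx}\le\|g\|^2\|v\|_x. \tag{4}$$

For a subspace $L\subset H$, define the seminorm
$$\|v\|_{x,L}=\min_{\ell\in L_{\mathbb C}}\|v-\ell\|_x.$$
It is continuous in $(x,v)$. It also satisfies (4), because $L_{\mathbb C}$ is preserved by $G$ and by $\operatorname{Re}$. If $v$ is real, the minimum is attained at some $\ell\in L$.

**Lemma 2.** *Suppose $\omega_y\in L_{\mathbb C}$ and $w\in H\setminus L$. Then $\|a_tw\|_{a_ty,L}$ is nondecreasing in $t$. If the vertical flow on $y$ is ergodic, it tends to infinity.*

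*Proof.* Let $\xi,\zeta$ be the local horizontal and vertical coordinates on $y$. For $w'\in H$ we have $a_tw'=e^tw'$, so
$$n_t(w'):=\|a_tw'\|_{a_ty}=\sup_\gamma\frac{|w'(\gamma)|}{\int_\gamma\sqrt{d\xi^2+e^{-4t}d\zeta^2}}.$$
This is nondecreasing in $t$. Hence so is $\|a_tw\|_{a_ty,L}=\min_{w'\in w+L}n_t(w')$.

Suppose that the vertical flow is ergodic and that this minimum is at most $K$ for all $t$. The nonempty compact sets $\{w'\in w+L:n_t(w')\le K\}$ are nested, so they have a common point $w'$. Letting $t\to\infty$ gives
$$|w'(\gamma)|\le K\int_\gamma|d\xi|\qquad\text{for all }\gamma. \tag{5}$$
We show that $w'$ is a multiple of $\operatorname{Re}\omega_y$. Since $\operatorname{Re}\omega_y\in L$, this contradicts $w\notin L$.

On the universal cover $\hat S$ of $S$, consider the pseudometric $\rho(p,q)=\inf\int_\gamma|d\xi|$, the infimum being over polygonal paths from $p$ to $q$. On the preimage $\hat\Sigma$ of $\Sigma$, the class $w'$ has a primitive $\Psi$: the difference $\Psi(z')-\Psi(z)$ is the value of $w'$ on the projection of any path from $z$ to $z'$. By (5), $\Psi$ is $K$-Lipschitz for $\rho$. McShane's formula
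$$\Psi(p)=\inf_{z\in\hat\Sigma}\big(\Psi(z)+K\rho(z,p)\big)$$
extends it to a function on $\hat S$ that is still $K$-Lipschitz for $\rho$. Deck transformations change $\Psi$ by additive constants on $\hat\Sigma$, and hence on $\hat S$.

In each flat rectangle with horizontal and vertical sides, $\Psi$ is a Lipschitz function of $\xi$ alone. So $\partial_\xi\Psi$ descends to a bounded measurable function on $S$ that is invariant under the vertical flow. By ergodicity it equals a constant $\lambda$ almost everywhere. Thus $d\Psi=\lambda\,d\xi$, and $w'=\lambda\operatorname{Re}\omega_y$. $\blacksquare$

For $y$ with $\omega_y\in L_{\mathbb C}$, put
$$q_t(y,L)=\sup_{v\in H_{\mathbb C}\setminus L_{\mathbb C}}\ \mathbb E_\theta\left(\frac{\|v\|_{y,L}}{\|a_tr_\theta v\|_{a_tr_\theta y,L}}\right)^{1/2},$$
with $q_t=0$ if $L=H$.

**Lemma 3.** *We have $q_t\le3$ for all $t\ge0$. For fixed $L$, $q_t(y,L)\to0$ as $t\to\infty$, uniformly on compact subsets of $\{y:\omega_y\in L_{\mathbb C}\}$.*

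*Proof.* Put $w_\theta=\operatorname{Re}(e^{i\theta}v)$, so that $\operatorname{Re}(a_tr_\theta v)=a_tw_\theta$. By (4), the integrand is at most
$$J_t(y,v,\theta)=\left(\frac{\|v\|_{y,L}}{\|a_tw_\theta\|_{a_tr_\theta y,L}}\right)^{1/2}.$$
By Lemma 2, applied at $r_\theta y$, this is nonincreasing in $t$.

One of $\operatorname{Re}v$, $\operatorname{Im}v$ has seminorm at least $\frac12\|v\|_{y,L}$. So there is a real functional $\chi$ of norm one on $(H/L,\|\cdot\|_{y,L})$ whose complex linear extension satisfies $|\chi(v)|\ge\frac12\|v\|_{y,L}$. Since $\|w_\theta\|_{y,L}\ge|\operatorname{Re}(e^{i\theta}\chi(v))|$,
$$J_t\le J_0\le\sqrt2\,\big|\cos(\theta+\arg\chi(v))\big|^{-1/2}. \tag{6}$$
As $\mathbb E_\theta|\cos\theta|^{-1/2}\le2$, we get $q_t\le3$.

For almost every $\theta$, we have $w_\theta\notin L$ and, by (III), the vertical flow on $r_\theta y$ is ergodic. Lemma 2 and dominated convergence show that $\mathbb E_\theta J_t$ decreases to $0$ for each $(y,v)$.

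The function $\mathbb E_\theta J_t$ is continuous in $(y,v)$. Indeed, $J_t$ is continuous wherever $w_\theta\notin L$, and (6) makes the functions $J_t(y,v,\cdot)$ uniformly integrable. Moreover, it depends on $v$ only through its image in the sphere $\big((H_{\mathbb C}/L_{\mathbb C})\setminus\{0\}\big)/\mathbb R_{>0}$, which is compact. Dini's theorem finishes the proof. $\blacksquare$

## 4. Proof of Theorem B

Let $B,\kappa$ be the constants of Lemma 1 for $V$, and fix an affine manifold $M$.

**Sheets.** Let $\tilde M\subset\mathcal T$ be the preimage of the cone over $M$. It is closed and invariant under $G$ and $\Gamma$. Because the immersion defining $M$ is proper, each $y\in\tilde M$ has a neighbourhood in which
$$x\in\tilde M\iff\omega_x\in\bigcup_{L\in\mathcal L(y)}L_{\mathbb C}, \tag{7}$$
for a finite set $\mathcal L(y)$ of subspaces of $H$.

Take $\mathcal L(y)$ minimal. Then each $L_{\mathbb C}$ contains $\omega_y$. Also $\mathcal L(y)$ is unique, since an open piece of a subspace that is covered by finitely many subspaces lies in one of them. Consequently $\mathcal L(gy)=\mathcal L(y)$ for $g\in G$, and $\mathcal L(y')\subset\mathcal L(y)$ for $y'\in\tilde M$ near $y$.

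Thus $\#\mathcal L$ descends to a locally bounded $G$-invariant function on $M$. By (3) applied to $V$, it is bounded. The function
$$Q_t(y)=\sum_{L\in\mathcal L(y)}q_t(y,L)$$
also descends to $M$. By Lemma 3, it is bounded independently of $t\geq 0$ and $y$, and it tends to $0$ uniformly on compact sets. Since $V$ is proper, it follows that
$$\sup_{y\in M}\frac{Q_t(y)^{\kappa/2}}{V(y)}\longrightarrow0\qquad(t\to\infty). \tag{8}$$

**Distance.** The norms $\|\cdot\|_x$ define a continuous $\Gamma$-invariant Finsler metric on $\mathcal T$. Let $\operatorname{dist}$ be its path metric, infinite between different components, and put
$$D(x)=\min\big(1,\operatorname{dist}(x,\tilde M)\big),\qquad h=D^{-1/2}.$$
The function $D$ is continuous, vanishes exactly on $\tilde M$, and descends to the function $D_M$ on $X$. By (4), $g^{-1}$ is $\|g\|^2$-Lipschitz, so
$$h(gx)\le\|g\|\,h(x). \tag{9}$$

**Lemma 4.** *Let $t\ge0$, and let $x_j\to y\in\tilde M$ with $x_j\notin\tilde M$. Then*
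$$\limsup_{j\to\infty}\frac{A_th(x_j)}{h(x_j)}\le Q_t(y).$$

*Proof.* We first check that
$$D(x)=(1+o(1))\min_{L\in\mathcal L(y)}\|\omega_x\|_{y,L}\qquad\text{as }x\to y. \tag{10}$$
Given $\varepsilon>0$, take a period chart onto a $\|\cdot\|_y$-ball centred at $\omega_y$. Make it so small that (7) holds in it and all the norms $\|\cdot\|_x$ are within a factor $1+\varepsilon$ of $\|\cdot\|_y$. For $x$ close to $y$, the segment from $\omega_x$ to a nearest point of $\bigcup L_{\mathbb C}$ stays in the ball, while paths from $x$ that leave the chart have length bounded below. So $D(x)$ is within a factor $1+\varepsilon$ of the minimum in (10), as required.

Let $g=a_tr_\theta$. Apply (10) at $y$ and at $gy$, using $\mathcal L(gy)=\mathcal L(y)$. A ratio of minima is at most the largest of the corresponding ratios, so
$$\frac{h(gx_j)}{h(x_j)}\le(1+o(1))\max_{L\in\mathcal L(y)}\left(\frac{\|\omega_{x_j}\|_{y,L}}{\|g\omega_{x_j}\|_{gy,L}}\right)^{1/2}.$$
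The left side and the maximum are both at most $e^t$, by (9) and (4). Hence the positive part of their difference tends to $0$ for each $\theta$, boundedly, and so its average over $\theta$ tends to $0$. The average of the maximum is at most the average of the sum over $L$, which is at most $Q_t(y)$. $\blacksquare$

**Conclusion.** Put $\delta=\kappa/8$ and
$$f=V^{1/2}D^{-\delta}=(Vh^{\kappa/2})^{1/2}.$$
This function is continuous, and (M1) holds because $f\ge V^{1/2}$. By (9), it is $SO(2)$-invariant and satisfies (M2).

It remains to prove (M3). On $X\setminus M$ put $R_t=A_th/h$, so that $R_t\le e^t$. The Cauchy–Schwarz and Jensen inequalities, together with (1) for $V$, give
$$\left(\frac{A_tf}{f}\right)^2\le\frac{A_tV}{V}\,R_t^{\kappa/2}\le Be^{-\kappa t/2}+B\,\frac{R_t^{\kappa/2}}{V}. \tag{11}$$
Given $c>0$, use (8) to choose $\tau>0$ with
$$Be^{-\kappa\tau/2}+B\sup_M\frac{Q_\tau^{\kappa/2}}{V}<c^2.$$

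We claim that $E=\{x\in X\setminus M:A_\tau f(x)>cf(x)\}$ is relatively compact in $X\setminus M$. If not, some sequence $x_j\in E$ either leaves every compact subset of $X$ or converges to a point $y\in M$.

- In the first case, $R_\tau(x_j)^{\kappa/2}/V(x_j)\to0$, because $R_\tau\le e^\tau$.
- In the second case, its upper limit is at most $Q_\tau(y)^{\kappa/2}/V(y)$, by Lemma 4 applied to lifts.

In both cases (11) gives $x_j\notin E$ for large $j$, a contradiction.

So $f$ is bounded on $E$, and by (M2) so is $A_\tau f$. If $b>0$ bounds $A_\tau f$ on $E$, then $A_\tau f\le cf+b$ everywhere. This proves Theorem B. $\blacksquare$

## 5. Proof of Theorem A

### Countability: part (6)

Fix a countable base for the topology of $X$. By Theorem B and (3), each affine manifold $M$ is disjoint from a compact set that meets every orbit in $X\setminus M$. Cover this compact set by a finite union $O_M$ of basic open sets disjoint from $M$. Then
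$$M=X\setminus G\cdot O_M.$$
There are only countably many possibilities for $O_M$, which proves part (6).

By (I) and ergodic decomposition, every $P$-invariant probability measure is therefore a countable convex combination $\sum_Nc_N\nu_N$.

We will use the following standard facts twice. Let $\nu_j$ be probability measures on $X$. If $\limsup\int V\,d\nu_j<\infty$, the sequence is tight. If $\nu_j\to\nu$ and $\limsup\int f_N\,d\nu_j<\infty$, then $\int f_N\,d\nu<\infty$, and so $\nu(N)=0$.

### Limits of averages

**Lemma 5.** *Let $(\mu_T)$ be an averaging family, and let $T_j\to\infty$ and $x_j\to x$. Then a subsequence of $\mu_{T_j}*\delta_{x_j}$ converges to a convex combination $\sum_Nc_N\nu_N$ in which $c_N>0$ only if $x\in N$.*

*Proof.* We first show that for every Margulis function $f$ there are a constant $B'$ and numbers $\varepsilon_T\to0$ such that
$$\int f(gz)\,d\mu_T(g)\le\varepsilon_Tf(z)+B'\qquad\text{whenever }f(z)<\infty. \tag{12}$$

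For (S), the average over $I$ at time $t$ is at most $\frac{2\pi}{|I|}A_tf(z)$. Now integrate (1) over $t\in[0,T]$.

For (H), write
$$a_tu_{\tan\theta}=\begin{pmatrix}1/\cos\theta&0\\e^{-2t}\sin\theta&\cos\theta\end{pmatrix}a_tr_{-\theta}.$$
The first factor and the derivative of $\tan\theta$ are bounded for $t\ge0$ and $0\le\theta\le\arctan r$. By (M2), the average over $s\in[0,r]$ is at most a constant times $A_tf(z)$, and we conclude as before.

For (R), the right $SO(2)$-invariance of $\sigma^{*k}$, together with (2) and (1), gives
$$\int f(gz)\,d\sigma^{*k}(g)\le Bf(z)\int\|g\|^{-\kappa}\,d\sigma^{*k}(g)+B.$$
The last integral tends to $0$. This proves (12).

By (12) for $V$, a subsequence of $\mu_{T_j}*\delta_{x_j}$ converges to a probability measure $\nu$. By (12) for $f_N$, we have $\nu(N)=0$ whenever $x\notin N$. It remains to show that $\nu$ is $P$-invariant.

For (S) and (H), averaging over $t\in[0,T_j]$ makes $\nu$ invariant under every $a_t$. For fixed $p\in\mathbb R$,
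$$a_tu_{s+pe^{-2t}}=u_p\,a_tu_s,\qquad a_tr_{\theta-pe^{-2t}}=g_t\,a_tr_\theta,$$
where $g_t=a_tr_{-pe^{-2t}}a_{-t}\to u_p$ as $t\to\infty$. Let $\varphi\in C_c(X)$. Shifting the parameter interval by $pe^{-2t}$ changes the time-$t$ average of $\varphi$ by $O(e^{-2t})$. Also $\varphi(g_tz)\to\varphi(u_pz)$ uniformly in $z$. Hence $\nu$ is $u_p$-invariant.

For (R), $\nu$ is $\sigma$-stationary, so it is an average of translates of a $P$-invariant probability measure. That measure is $G$-invariant by (I), and therefore equals $\nu$. $\blacksquare$

### Orbit closures and equidistribution: parts (1) and (2)

Apply Lemma 5 with $x_j=x$, and let $\nu$ be the limit. If $c_N>0$, then $x\in N$, so
$$N\subset\operatorname{supp}\nu\subset\overline{Gx}\subset N.$$
Thus $\overline{Gx}$ is an affine manifold and $\nu=\nu_{\overline{Gx}}$. Since the sequence $T_j$ was arbitrary, part (2) follows. For family (H) we have $\operatorname{supp}\nu\subset\overline{Px}$, so $\overline{Px}=\overline{Gx}$.

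### Limits of affine measures: part (3)

Let $f$ be a Margulis function for $M$, where $M$ is affine or empty, and let $B,\kappa$ be as in (1). Let $N\not\subset M$ be an affine manifold. By ergodicity, $\nu_N(M)=0$. By invariance, for every $R>0$,
$$\int\min(f,R)\,d\nu_N=\int A_t\min(f,R)\,d\nu_N\le\int\min\big(Be^{-\kappa t}f+B,\,R\big)\,d\nu_N.$$
Letting $t\to\infty$ and then $R\to\infty$ gives
$$\int f\,d\nu_N\le B\qquad\text{for all }N\not\subset M. \tag{13}$$

Taking $f=V$ shows that the affine measures form a tight family. So any limit $\nu$ of a sequence $\nu_{N_j}$ is an invariant probability measure $\sum_Mc_M\nu_M$.

Suppose $c_M>0$. By (13) for $f_M$, we must have $N_j\subset M$ for all large $j$. Hence $\operatorname{supp}\nu=M$. There is thus only one such $M$, and $\nu=\nu_M$. Any closed set containing all but finitely many $N_j$ contains $\operatorname{supp}\nu=M$. This proves part (3).

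The affine measures are exactly the ergodic $P$-invariant probability measures: the $P$-ergodic components of $\nu_M$ are $G$-invariant by (I), and so equal $\nu_M$. Hence the latter set is compact too.

### Finiteness and uniformity: parts (4) and (5)

Let $\mathcal E$ be the compact metrizable space of affine measures. By part (3), $\{\nu_N:N\subset M\}$ is a neighbourhood of $\nu_M$ in $\mathcal E$. Compactness gives:

$(*)$ *Every closed set $\mathcal F\subset\mathcal E$ has finitely many elements $\nu_{N_1},\dots,\nu_{N_k}$ such that each $N$ with $\nu_N\in\mathcal F$ is contained in some $N_i$.*

For part (4), let $Z$ be closed and $P$-invariant. By part (1), $Z$ is the union of the affine manifolds it contains. Apply $(*)$ to the closed set $\{\nu_N:N\subset Z\}$.

For part (5), apply $(*)$ to the closed set
$$\mathcal F=\{\nu_N:\ N\subset M,\ |\nu_N(\varphi)-\nu_M(\varphi)|\ge\varepsilon\}.$$
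The resulting $N_i$ are properly contained in $M$. Suppose the conclusion fails for some averaging family and some compact $F\subset M\setminus\bigcup N_i$. Then there are $T_j\to\infty$ and $x_j\to x$ in $F$ with
$$|(\mu_{T_j}*\delta_{x_j})(\varphi)-\nu_M(\varphi)|\ge\varepsilon.$$
Let $\nu=\sum c_N\nu_N$ be a limit given by Lemma 5. It is supported in $M$. If $c_N>0$, then $x\in N\subset M$, so $N$ lies in no $N_i$, and $\nu_N\notin\mathcal F$. Therefore
$$|\nu(\varphi)-\nu_M(\varphi)|\le\sum_Nc_N\,|\nu_N(\varphi)-\nu_M(\varphi)|<\varepsilon,$$
a contradiction. This completes the proof of Theorem A. $\blacksquare$

## References

[A] J. S. Athreya, *Quantitative recurrence and large deviations for Teichmüller geodesic flow*, Geom. Dedicata 119 (2006), 121–140.

[AG] A. Avila, S. Gouëzel, *Small eigenvalues of the Laplacian for algebraic measures in moduli space, and mixing properties of the Teichmüller flow*, Ann. of Math. 178 (2013), 385–442.

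[AGY] A. Avila, S. Gouëzel, J.-C. Yoccoz, *Exponential mixing for the Teichmüller flow*, Publ. Math. IHÉS 104 (2006), 143–211.

[BS] T. Bénard, N. de Saxcé, *Random walks with bounded first moment on finite-volume spaces*, arXiv:2111.14187.

[CSW] J. Chaika, J. Smillie, B. Weiss, *Tremors and horocycle dynamics on the moduli space of translation surfaces*, arXiv:2004.04027.

[EM] A. Eskin, M. Mirzakhani, *Invariant and stationary measures for the $SL(2,\mathbb R)$ action on moduli space*, Publ. Math. IHÉS 127 (2018), 95–324.

[EMa] A. Eskin, H. Masur, *Asymptotic formulas on flat surfaces*, Ergodic Theory Dynam. Systems 21 (2001), 443–478.

[EMaMo] A. Eskin, G. Margulis, S. Mozes, *Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture*, Ann. of Math. 147 (1998), 93–141.

[EMM] A. Eskin, M. Mirzakhani, A. Mohammadi, *Isolation, equidistribution, and orbit closures for the $SL(2,\mathbb R)$ action on moduli space*, Ann. of Math. 182 (2015), 673–721.

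[ER] A. Eskin, K. Rafi, *Thurston measure is stationary with exponential Teichmüller moment*, arXiv:2611.26798.

[F] H. Furstenberg, *A Poisson formula for semi-simple Lie groups*, Ann. of Math. 77 (1963), 335–386; *Noncommuting random products*, Trans. Amer. Math. Soc. 108 (1963), 377–428.

[KMS] S. Kerckhoff, H. Masur, J. Smillie, *Ergodicity of billiard flows and quadratic differentials*, Ann. of Math. 124 (1986), 293–311.

[Mc] C. McMullen, *Dynamics of $SL_2(\mathbb R)$ over moduli space in genus two*, Ann. of Math. 165 (2007), 397–456.

[NZ] A. Nevo, R. Zimmer, *Homogenous projective factors for actions of semi-simple Lie groups*, Invent. Math. 138 (1999), 229–252.

[SY] J. Smillie, F. Ygouf, *Geometric structures, orbit closures and invariant measures in moduli spaces*, arXiv:2610.36893.

[W] A. Wright, *The field of definition of affine invariant submanifolds of the moduli space of abelian differentials*, Geom. Topol. 18 (2014), 1323–1341.
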